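# A Pollaczek–Khinchine formula, up to constants, for multi-server queues in heavy traffic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the mean queue length of the FCFS $M/GI/n$ queue up to a constant factor, for every service distribution with finite mean, uniformly in the number of servers and the load throughout heavy traffic. Let service times have mean one, let $\lambda$ be the arrival rate, and let $Z$ be the occupancy of the stationary infinite-server queue with the same input. If $0<n-\lambda\le B\sqrt\lambda$, the mean number of waiting jobs lies between $\Psi/3$ and $C\Psi$, where $C$ depends only on $B$ and
$$\Psi=\int_0^\infty \mathbb E\Big(\frac1t\int_0^tZ(u)\,du-n\Big)^+dt .$$
The time average in this formula is compound Poisson, with an explicit transform. An analogous formula holds for all higher moments and all convex costs of delay. The upper bound extends to renewal arrivals with finite variance.

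As consequences, we find how delay moments scale with the load and the number of servers under Pareto service times, a question raised by Li and Goldberg. We show that their $1+\epsilon$ moment assumption is necessary and sufficient for the mean queue length to be $O(\sqrt n)$ in the Halfin–Whitt regime. We also characterize the finiteness of delay moments at integer load, for every service distribution.

The upper bound rests on an exact duality between the expected maximum of a subordinator and that of its stationary inverse.

## 1. Introduction.

### 1.1. Multi-server queues and literature review.

The Pollaczek–Khinchine formula gives the mean delay of the $M/GI/1$ queue, and Kingman's inequality [15] bounds it for renewal arrivals. No comparable formula is known for $n$ servers. The usual approximations use two moments of the service time. Gupta, Harchol-Balter, Dai and Zwart [10] proved that no such approximation is accurate for all service distributions.

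One response has been to take limits. With $\rho$ the utilization, one can let $\rho\uparrow1$ with $n$ fixed, or let $n\to\infty$ with $1-\rho$ of order $1/n$ (nondegenerate slowdown [2]) or of order $1/\sqrt n$ (the Halfin–Whitt regime [11]). In the last regime the limit depends on the whole service distribution and is described only implicitly [1, 18].

Another response has been to seek bounds valid in all regimes at once. Gamarnik and Goldberg [9] dominated the queue by a system whose servers never idle. From this comparison, Li and Goldberg [17] obtained a bound of order $1/(1-\rho)$ under a $2+\epsilon$ moment assumption. Hong [13] obtained far smaller constants when the mean residual service time is bounded. These are upper bounds, and they do not apply when the variance is infinite.

### 1.2. Heavy tails and many servers.

For a fixed system with heavy-tailed service times, large delays occur when long jobs occupy so many servers that the rest are overloaded [8, 19, 21]. At non-integer load this gives a necessary and sufficient condition for finite moments [8, 19]. Integer load is more delicate, since the remaining servers can be exactly critical. Blanchet and Murthy [4] treated it for two servers and regularly varying tails. None of these results is uniform in $n$ and $\rho$.

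Li and Goldberg [16] proved tightness in the Halfin–Whitt regime under a $1+\epsilon$ moment, and found a Weibull-type tail in the limit for Pareto service times. Their bound for finite $n$ decays like $x^{-\epsilon/(1+\epsilon)}$, too slowly to control the mean. They ask for heavy-tailed bounds that scale correctly across heavy-traffic regimes, and for the scaling of the finite moments.

### 1.3. Questions for this work.

**Question 1.** Is there one expression that gives the order of the mean delay, and of its higher moments, for all service distributions and in all of these regimes?

**Question 2.** How do the moments scale with $n$ and $\rho$ when the variance is infinite? When is the mean queue length $O(\sqrt n)$ in the Halfin–Whitt regime?

**Question 3.** Which moments are finite at integer load?

### 1.4. Our contribution.

**Answer 1.** Yes, for Poisson arrivals. The expression has the form of Spitzer's formula [20] for the mean maximum of a random walk, with the cumulative occupancy of the infinite-server queue in place of the walk. To our knowledge it is the first two-sided estimate that is uniform over service distributions and over $n$. Our upper constants are very large, and we make no attempt to optimize them.

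**Answer 2.** For Pareto index $\alpha\in(1,2)$ and spare capacity $\Delta=n-\lambda$ between $4/(\alpha-1)$ and $B\sqrt\lambda$, the mean queue length has order $\Delta(\lambda/\Delta^2)^{1/(\alpha-1)}$. In the Halfin–Whitt regime the mean is $O(\sqrt n)$ if some $1+\epsilon$ moment is finite, and is otherwise infinite for every $n$.

**Answer 3.** We give an integral test for moments of order at least one, valid for every $n$ and every service distribution.

### 1.5. Outline of rest of paper.

Section 2 states the results. Section 3 collects facts about compound Poisson variables. Sections 4 and 5 prove the lower and upper bounds, and Section 6 proves the corollaries. Section 7 concludes, and three technical proofs are in the appendix.

## 2. Main results.

### 2.1. Notation.

Let $A,S\ge0$ have mean one. The FCFS $GI/GI/n$ queue has inter-arrival times distributed as $A/\lambda$ and service times distributed as $S$, with $0<\lambda<n$. Put $\Delta=n-\lambda$ and $\rho=\lambda/n$. Let $W$ be the steady-state waiting time, that is, the limit in distribution of the waiting times in the initially empty system [14]. The mean number of waiting jobs is $\mathbb E L=\lambda\mathbb EW$.

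Let $G(x)=\mathbb E(S-x)^+$ be the tail of the equilibrium service distribution. Whatever the law of $A$, let $Z$ be the number in the stationary $M/GI/\infty$ queue with arrival rate $\lambda$ and service time $S$. Set
$$X(t)=\int_0^t(Z(u)-n)\,du,\qquad \Psi_p=\int_0^\infty\mathbb E\big(X(t)^+\big)^p\,\frac{dt}{t}.$$
By Lemma 4 below, the law of $X(t)$ is given by
$$\log\mathbb Ee^{-\theta X(t)}=\theta\Delta t+\lambda\theta^2\int_0^t(t-x)e^{-\theta x}G(x)\,dx .$$

Let $\mathcal F$ be the set of convex $f:\mathbb R\to[0,\infty)$ that vanish on $(-\infty,0]$. Each is a mixture of the functions $(x-y)^+$, $y\ge0$. We write $\le_{st}$, $\le_{cx}$ and $\le_{icx}$ for the stochastic, convex and increasing convex orders, and $\mathrm{Po}(\mu)$ for a Poisson variable of mean $\mu$. Finally, $\xi_s(\cdot)$ is the centered compound Poisson process with unit rate and jumps distributed as $S\wedge s$.

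### 2.2. Statements.

**Theorem 1 (Answer 1).**

(a) *If arrivals are Poisson, then for all $n,\lambda,S$ and all $f\in\mathcal F$,*
$$\mathbb Ef(nW)\ \ge\ \int_0^\infty\mathbb Ef\big(X(t)/12\big)\frac{dt}t .$$

(b) *Suppose $\mathbb EA^2<\infty$ and $\Delta\le B\sqrt\lambda$. There is a constant $C$, depending only on $B$ and $\mathbb EA^2$, such that for all $f\in\mathcal F$,*
$$\mathbb Ef(nW)\ \le\ C\int_0^\infty\mathbb Ef\big(CX(t)\big)\frac{dt}t .$$

Either side may be infinite. The condition $\Delta\le B\sqrt\lambda$ covers the three regimes of Section 1.1, and any single stable queue satisfies it for some $B$.

**Corollary 1.** *For Poisson arrivals, $\Delta\le B\sqrt\lambda$ and all $p\ge1$,*
$$\tfrac13\Psi_1\le\mathbb EL\le C\Psi_1,\qquad \tfrac1{12}\Psi_p^{1/p}\le n\|W\|_p\le C\Psi_p^{1/p},$$
*where $C$ depends only on $B$.*

For $\epsilon\in(0,1]$ let $m_\epsilon=\sup_{t>0}t^{\epsilon-1}\int_0^tG(x)\,dx$. Since $\int_0^tG\le\mathbb E[S(S\wedge t)]$, we have $m_\epsilon\le\mathbb ES^{1+\epsilon}$.

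**Corollary 2 (Answer 2).** *Under the assumptions of Theorem 1(b), for $1\le p\le\epsilon\Delta/4$,*
$$n\|W\|_p\le C\Delta\Big(\frac{8p\,m_\epsilon\lambda}{\epsilon\Delta^2}\Big)^{1/\epsilon}.$$
*Suppose also that arrivals are Poisson and that $x^\alpha\mathbb P(S>x)$ has a limit in $(0,\infty)$ for some $\alpha\in(1,2)$. Then for $1\le p\le(\alpha-1)\Delta/4$,*
$$n\|W\|_p\asymp\Delta\Big(\frac{p\lambda}{\Delta^2}\Big)^{1/(\alpha-1)},$$
*with constants depending only on $B$ and the law of $S$.*

Thus in this range $\mathbb EL$ has order $1/(1-\rho)$ only when $\Delta$ has order $\sqrt n$. The growth in $p$ agrees with the Weibull-type tail found in [16].

**Corollary 3 (Answer 2).** *Let arrivals be Poisson with $\lambda=n-B\sqrt n$, and fix $S$. If $\mathbb ES^{1+\epsilon}<\infty$ for some $\epsilon>0$, then $\limsup_n\mathbb E(\sqrt n\,W)^p<\infty$ for every $p\ge1$. Otherwise $\mathbb EW=\infty$ for every $n$.*

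**Corollary 4 (Answer 3).** *Let arrivals be Poisson, let $\Delta=k$ be an integer, and let $p\ge1$. Then $\mathbb EW^p<\infty$ if and only if*
$$\int_1^\infty\Big(t^pG(t)^{k+1}+G(t)^k\,\mathbb E|\xi_t(t)|^p\Big)\frac{dt}t<\infty .$$

For Pareto index $\alpha\in(1,2)$ we have $\mathbb E|\xi_t(t)|\asymp t^{1/\alpha}$, so the mean is finite exactly when $(\alpha-1)\min(k+1,k\alpha)>1$. For $n=2$ this agrees with [4].

## 3. Preliminary results on compound Poisson variables.

Consider a possibly shifted compound Poisson variable with nonnegative jumps, finite mean and Lévy measure $\nu$. We call
$$\pi(x)=\int(y-x)^+\nu(dy),\qquad x\ge0,$$
its *jump transform*. Jump transforms add under independent sums. Multiplying the variable by $c>0$ replaces $\pi(x)$ by $c\pi(x/c)$. The variance is $2\int_0^\infty\pi$.

We defer the proofs of the next three lemmas to the appendix. The first two are standard in substance.

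**Lemma 1.** *If two such variables have equal means and jump transforms $\pi\le\pi'$, then the first is below the second in the convex order.*

**Lemma 2.** *Let $\xi$ be centered compound Poisson with jumps in $[0,h]$ and variance $v\ge\kappa h^2>0$, where $\kappa\in(0,1]$. Put $\Lambda(\theta)=\log\mathbb Ee^{\theta\xi}$ and $I(y)=\sup_{\theta\ge0}(\theta y-\Lambda(\theta))$. Then for $y\ge0$ and $a\ge1$ we have $I(ay)\le a^2I(y)$ and*
$$\mathbb E(\xi-y)^+\ge c_\kappa\sqrt v\,e^{-16I(y)}\ge c_\kappa\sqrt v\,e^{-8y^2/v},$$
*where $c_\kappa>0$ depends only on $\kappa$.*

The third lemma says that averaging over a long enough time absorbs both a supremum and a constant factor.

**Lemma 3.** *Let $\zeta(\cdot)$ be a centered compound Poisson process with bounded nonnegative jumps. For $a\ge1$, $r\ge68a^2$ and $y\ge0$,*
$$\mathbb E\Big(\frac ar\sup_{u\le r}|\zeta(u)|-y\Big)^+\le C(a)\,\mathbb E(\zeta(1)-y)^+,$$
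*where $C(a)$ depends only on $a$.*

We now describe $X$. Let $K_s$ be the number of jobs present in the infinite-server queue throughout $[0,s]$. It is Poisson with mean $\lambda G(s)$. Convexity of $G$ gives, for $x\ge0$,
$$(1-x)^+\big(G(2sx)-G(s)\big)^+\le(1-2x)^+\big(G(sx)-G(s)\big).\tag{1}$$

**Lemma 4.** *The variable $X(s)$ has mean $-\Delta s$ and jump transform $\lambda(s-x)^+G(x)$. Consequently $X(s)/s$ decreases with $s$ in the convex order. Moreover*
$$X(s)/s=D_s+\zeta_s,\qquad D_s=K_s-\lambda G(s)-\Delta,$$
*where $\zeta_s$ is centered, independent of $D_s$, and satisfies $\zeta_s\ge_{cx}\xi_s(2\lambda s)/(2s)$.*

*Proof.* The jumps are the lengths $y$ of the overlaps of the service intervals with $[0,s]$. The quantity $(y-x)^+$ is the measure of the set of $u\in[0,s-x]$ for which the job covers $[u,u+x]$. The mean number of jobs covering such an interval is $\lambda G(x)$, which gives the transform.

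Hence $X(s)/s$ has transform $\lambda(1-x)^+G(sx)$, which decreases in $s$. Removing the $K_s$ full overlaps leaves $\lambda(1-x)^+(G(sx)-G(s))$. The transform of $\xi_s(2\lambda s)/(2s)$ is $\lambda(G(2sx)-G(s))^+$, which is no larger by (1) and $1-2x\le(1-x)^2$. Apply Lemma 1. ∎

## 4. The lower bound and proof of Theorem 1(a).

Let $V=\sup_{t\ge0}X(t)$. Since $Z$ is reversible, $V$ is distributed as the content of the fluid queue with input rate $Z$ and capacity $n$, a model studied for instance in [5]. We first compare $W$ with $V$, and then $V$ with the integral.

### 4.1. Comparison with the fluid queue.

**Lemma 5.** *For Poisson arrivals, $\mathbb EV\le\lambda\mathbb EW$, and $\mathbb Ef(V)\le\mathbb Ef(3nW)$ for all $f\in\mathcal F$.*

*Proof.* Run the stationary $n$-server and infinite-server queues on the same jobs. The *lag* of job $i$ at time $t$ is the service it has received in the second system minus the service it has received in the first. Let $\mathcal L(t)\ge0$ be the sum of the lags. At most $n$ servers are busy, so
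$$\mathcal L(0)\ge\mathcal L(0)-\mathcal L(-t)\ge\int_{-t}^0(Z(u)-n)\,du\qquad\text{for all }t\ge 0.$$
Thus $V\le_{st}\mathcal L(0)$. The lag of job $i$ has time integral $S_iW_i$, so Campbell's formula gives $\mathbb E\mathcal L(0)=\lambda\mathbb EW$. This is Brumelle's computation [7].

Let $W^v(t)$ be the virtual waiting time, which is distributed as $W$. Let $H$ be the elapsed wait of the oldest job waiting at time $0$, or zero if there is none. Since $H>x$ implies $W^v(-x)>x$, we have $H\le_{st}W$.

A job in service has lag at most $W_i$. A waiting job has lag at most $S_i\wedge H$, and it receives that much service during $[0,W^v(0)+H]$. Therefore
$$\mathcal L(0)\le\sum_{i\text{ in service}}W_i+nW^v(0)+nH .$$
The sum has at most $n$ terms, so convexity and Campbell's formula give
$$\mathbb Ef\Big(3\sum W_i\Big)\le\frac1n\mathbb E\sum f(3nW_i)=\rho\,\mathbb Ef(3nW).$$
Convexity over the three terms finishes the proof. ∎

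### 4.2. A one-sided Spitzer formula.

**Lemma 6.** *For $f\in\mathcal F$, $\ \int_0^\infty\mathbb Ef(X(t)/4)\,dt/t\le(\log2)\,\mathbb Ef(V)$.*

*Proof.* We may take $f(x)=(x-y)^+$. Let $M_T=\sup_{t\le T}X(t)$. We claim that
$$\mathbb Ef(M_{2T})\ge\mathbb Ef(M_T)+\mathbb Ef(X(4T)/4).\tag{2}$$
Write $M_{2T}=\max(M,Y+M')$. Here $Y,Y'$ are the increments of $X$ over the two halves of $[0,2T]$, and $M,M'$ are the maximal increments measured from the start of each half.

Adding a service interval to the left half raises $Y$ by at least as much as it raises $M$. Adding one to the right half raises $M'$ and leaves $M$ and $Y$ unchanged. So the effect on $f(M_{2T})$ of adding a right interval can only grow when a left interval is added.

Clip all service intervals to $[0,2T]$, and consider those that cross $T$ without covering all of $[0,2T]$. Multiply their intensity by $1-\varepsilon$. Insert their left parts and their right parts as two independent Poisson processes, each with $\varepsilon$ times the corresponding intensity. The derivative of $\mathbb Ef(M_{2T})$ in $\varepsilon$ is minus an integral of the mixed differences just considered, so it is nonpositive. It therefore suffices to bound $\mathbb Ef(M_{2T})$ from below at $\varepsilon=1$.

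At $\varepsilon=1$ each half has its original law, and the halves are conditionally i.i.d. given $K_{2T}$. Since $f$ is superadditive on $[0,\infty)$,
$$f(M_{2T})\ge f(M)+f(Y+M'-M).$$
Exchanging the halves and using convexity,
$$\mathbb Ef(Y+M'-M)=\tfrac12\mathbb E\big[f(Y+M'-M)+f(Y'+M-M')\big]\ge\mathbb Ef\big((Y+Y')/2\big).$$
The variables $(Y+Y')/2$ and $X(4T)/4$ both have mean $-\Delta T$. Their jump transforms are, respectively,
$$\lambda(T-x)^+G(2T)+\lambda(T-2x)^+\big(G(2x)-G(2T)\big)\quad\text{and}\quad\lambda(T-x)^+G(4x).$$
By (1) with $s=2T$, the first is at least the second. Lemma 1 gives (2).

Summing (2) over dyadic $T$ gives $\sum_{j\in\mathbb Z}\mathbb Ef(X(2^ju)/4)\le\mathbb Ef(V)$ for every $u>0$. Integrate against $du/u$ over $[1,2]$. ∎

*Proof of Theorem 1(a).* Apply Lemmas 5 and 6 to $f(\cdot/3)$. ∎

The same lemmas give $\Psi_1\le4(\log2)\,\mathbb EL\le3\,\mathbb EL$. Corollary 1 follows from this and Theorem 1.

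## 5. The upper bound and proof of Theorem 1(b).

In this section $C$ denotes constants depending only on $B$ and $\mathbb EA^2$. From $1\le n\le\lambda+B\sqrt\lambda$ we get
$$\lambda\ge1/c_1,\qquad n/\lambda\le c_1,\qquad\text{where }c_1=(1+B)^2 .$$

We bound $W$ by a supremum and treat each dyadic range of times separately. In each range, a duality identity lets us replace long jobs by absent servers without changing the mean capacity. The remaining fluctuations are bounded up to constants, which Lemma 3 then absorbs.

### 5.1. Review of the comparison in [9].

Let $N_1,\dots,N_n$ be independent equilibrium renewal counting processes with renewal distribution $S$, and let $N=\sum_iN_i$. Independently, let $\Sigma_k$ be the sum of the first $k$ terms of an i.i.d. sequence distributed as $A$. Put
$$\Phi(t)=\lambda t-\Sigma_{N(t)} .$$
The next lemma is the waiting-time form of the comparison of Gamarnik and Goldberg [9]. We include its proof.

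**Lemma 7.** $\lambda W\le_{st}\sup_{t\ge0}\Phi(t)$.

*Proof.* Start every server with a dummy job whose length has tail $G$. When a server finishes a job, let it take the oldest waiting real job, or a new dummy job if none is waiting. Draw each service time afresh when the job starts.

The start epochs of the servers then form independent equilibrium renewal processes, independent of the arrival times $a_k$. The real service times are i.i.d. and independent of the arrivals. By induction on $k$, real job $k$ starts no earlier than it does in the ordinary queue.

Suppose job $k$ has not started by time $a_k+w$. Let $j\le k$ be the least index such that no dummy starts in $[a_j,a_k+w]$. By minimality, jobs $1,\dots,j-1$ started before $a_j$. So this interval contains at most $k-j$ start epochs.

Stationary renewal processes are reversible. Reversing time at $a_k+w$ and letting $k\to\infty$ gives
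$$\mathbb P(W>w)\le\mathbb P\big(N(w+\Sigma_m/\lambda)\le m\text{ for some }m\ge0\big).$$
On the event on the right, $\Phi(w+\Sigma_m/\lambda)\ge\lambda w$. ∎

### 5.2. A duality identity.

Let $\sigma$ be a subordinator with drift $d\ge0$, finite Lévy measure with jump transform $\pi$, and mean rate $q=d+\pi(0)\in(0,\infty)$. Let $R\ge0$ be independent of $\sigma$, with $\mathbb P(R>x)=\pi(x)/q$. The *stationary inverse* of $\sigma$ is
$$\ell(t)=\inf\{u\ge0:R+\sigma(u)\ge t\}.$$

**Lemma 8.** *For every nonempty finite set $\mathcal K\subset[0,\infty)^2$,*
$$q\,\mathbb E\max_{(t,u)\in\mathcal K}\big(u-\ell(t)\big)=\mathbb E\max_{(t,u)\in\mathcal K}\big(\sigma(u)-t\big).$$

For $\mathcal K=\{(0,0),(t,u)\}$ this is a classical identity of renewal theory. We have not seen the general form. Its value is that the right side is convex in $\sigma$.

*Proof.* Extend $\sigma$ to a Lévy process on $\mathbb R$. Put
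$$P=\max_{\mathcal K}(u-\ell(t)),\qquad Q=\max_{\mathcal K}(\sigma(u)-t),\qquad \varphi(x)=\mathbb E(Q-\sigma(x))^+ .$$
The function $\varphi$ is Lipschitz and vanishes at $u^*=\max_{\mathcal K}u$. Fix $x<u^*$ that is not a second coordinate of a point of $\mathcal K$, and let
$$Q_x=\max_{(t,u)\in\mathcal K,\ u>x}\big(\sigma(u)-\sigma(x)-t\big).$$
For small $h\ge0$ we have $\varphi(x-h)=\mathbb E(Q_x+\sigma'(h))^+$, where $\sigma'$ is an independent copy of $\sigma$. The derivative at $h=0$ is
$$q\,\mathbb P(Q_x\ge0)+\mathbb E[\pi(-Q_x);Q_x<0]=q\,\mathbb P(R+Q_x\ge0).$$

On the other hand, $P\ge x$ exactly when some point of $\mathcal K$ with $u>x$ has $R+\sigma(u-x)\ge t$. By stationarity of increments, this event has probability $\mathbb P(R+Q_x\ge0)$.

Integrating in $x$ gives $\varphi(x)=q\,\mathbb E(P-x)^+$. Adding $qx=\mathbb E\sigma(x)$ to both sides yields $\mathbb E\max(Q,\sigma(x))=q\,\mathbb E\max(P,x)$. Let $x\to-\infty$. ∎

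### 5.3. Replacing long jobs by absent servers.

Define
$$b=\min\{x:\mathbb E[S;S>x]\le\tfrac14\},\qquad d=\mathbb E[S;S\le b],\qquad s_0=\min\{s\ge b:G(s)\le\tfrac18\}.$$
Then $b\ge d\ge\frac34$ and $\mathbb E[S;S\ge b]\ge\frac14$. Also
$$G(s_0/2)\ge\tfrac18,\tag{3}$$
because either $G(s_0)=\frac18$, or $s_0=b$ and $G(b/2)\ge\frac12\mathbb E[S;S\ge b]$.

Fix $s\ge s_0$, and put $g=G(s)$ and $q=1-g\ge\frac78$. We use the following independent objects.

- $\sigma_1$ is the subordinator with drift $d$ whose Lévy measure $\nu$ is the law of $S\wedge s$ restricted to $\{S>b\}$. Its mean rate is $q$.
- $\ell$ is distributed as the stationary inverse of $\sigma_1$.
- $\gamma$ is compound Poisson with rate $1/\beta$ and exponential jumps of mean $\beta=b/d$. Its mean rate is one, and its stationary inverse has the same finite-dimensional laws as $\gamma$.
- $\chi$ is Bernoulli with mean $q$.

**Lemma 9.** *For every nonempty finite $\mathcal K\subset[0,\infty)\times\mathbb R$,*
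$$\mathbb E\max_{\mathcal K}\big(u-N_1(t)\big)\le\mathbb E\max_{\mathcal K}\big(u-\gamma(\chi\ell(t))\big).$$

*Proof.* After a common shift we may assume that all $u\ge0$. Let $\sigma$ be compound Poisson with unit rate and jumps $S$. Its stationary inverse at time $t$ is almost surely the sum of the first $N_1(t)$ terms of an independent sequence of unit exponentials. Jensen's inequality and Lemma 8 give
$$\mathbb E\max(u-N_1(t))\le\mathbb E\max(\sigma(u)-t).$$
Let $\sigma^s$ be obtained from $\sigma$ by truncating each jump at $s$. The difference $\sigma-\sigma^s$ is nondecreasing with mean rate $g$, so
$$\mathbb E\max(\sigma(u)-t)\le g\max u+\mathbb E\max(\sigma^s(u)-t).$$

Let $\pi_\nu$ be the jump transform of $\nu$. That of $\sigma^s(1)$ is at most $d(1-x/b)^++\pi_\nu(x)$. The process $\sigma_1\circ\gamma$ is compound Poisson with the same mean rate $q$. By superadditivity of $(\cdot-x)^+$, its jump transform at time one is at least $de^{-x/b}+\pi_\nu(x)$.

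The maximum is convex in each increment, so Lemma 1 lets us replace $\sigma^s$ by $\sigma_1\circ\gamma$. Now apply Lemma 8 twice, first given $\gamma$ and then given $\ell$:
$$\mathbb E\max\big(\sigma_1(\gamma(u))-t\big)=q\,\mathbb E\max\big(\gamma(u)-\ell(t)\big)=q\,\mathbb E\max\big(u-\gamma(\ell(t))\big).$$
Adding $g\max u$ gives the right side of the lemma. ∎

### 5.4. Fluctuations of the remaining servers.

For $T\ge1$ put
$$\xi^*=\sup_{u\le2nT}|\xi_s(u)|,\qquad U_\gamma=\sup_{u\le2nT}(u-\gamma(u)),\qquad U_A=\max_{0\le k\le\lceil2nT\rceil}(k-\Sigma_k).$$
Take these independent, and let $U=2\xi^*+U_\gamma+U_A\ge0$.

**Lemma 10.** *Let $\bar\ell$ be the sum of $J\le n$ independent copies of $\ell$. Then*
$$\sup_{t\le T}|Jt/q-\bar\ell(t)|\le_{icx}2\xi^* .$$

*Proof.* Each copy has the form $d^{-1}\int_0^t(1-O_i(u))\,du$, where $O_i$ is a stationary alternating process on $\mathbb R$ with $\mathbb EO_i=1-d/q$. While $O_i=0$, intervals $[a,a+y)$ on which $O_i=1$ begin with intensity $d^{-1}da\,\nu(dy)$. With $\hat O=\sum_i(O_i-\mathbb EO_i)$,
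$$Jt/q-\bar\ell(t)=d^{-1}\int_0^t\hat O(u)\,du .$$

Given the $O_i$, add a Poisson process of extra intervals with intensity $d^{-1}\sum_iO_i(a)\,da\,\nu(dy)$. The original and extra intervals together have the deterministic stochastic intensity $Jd^{-1}da\,\nu(dy)$. By Watanabe's characterization [6], they form a Poisson process. Let $\eta(t)$ be the centered number of these intervals that cover $t$. Then
$$\bar\eta(t):=\mathbb E[\eta(t)\mid O_1,\dots,O_J]=\hat O(t)+\int_0^\infty k(x)\hat O(t-x)\,dx,$$
where $k(x)=\nu((x,\infty))/d$ has integral $\bar k=(q-d)/d\le\frac13$.

Write $\|z\|=\sup_{t\le T}|\int_0^tz|$. For increasing convex $\phi$, the triangle inequality, convexity and stationarity give
$$\mathbb E\phi(\|\hat O\|)\le(1-\bar k)\,\mathbb E\phi\Big(\frac{\|\bar\eta\|}{1-\bar k}\Big)+\bar k\,\mathbb E\phi(\|\hat O\|).$$
Since $\|\hat O\|$ is bounded, it follows that $\|\hat O\|\le_{icx}\frac32\|\bar\eta\|\le_{icx}\frac32\|\eta\|$.

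For $v\in[0,1]$, let $\eta_v(t)$ be the centered sum of $y$ over the intervals with $a+vy\in(0,t]$. Then $\int_0^t\eta=\int_0^1\eta_v(t)\,dv$. Each $\eta_v$ is a centered compound Poisson process with Lévy measure $J\nu/d$. The law of $S\wedge s$ dominates $\nu$ as a measure, and $J/d\le2n$, so Jensen's inequality gives $\|\eta\|\le_{icx}\xi^*$. Finally, $3/(2d)\le2$. ∎

**Lemma 11.** *For $s\ge s_0$, $T\ge1$, every compact interval $\mathcal I\subset[0,T]$ and every $f\in\mathcal F$,*
$$\mathbb Ef\Big(\sup_{\mathcal I}\Phi\Big)\le C\,\mathbb Ef\Big(\sup_{t\in\mathcal I}\frac{tD_s}q+U\Big),$$
*where $D_s$ is as in Lemma 4 and is independent of $U$.*

*Proof.* Let $k_0=\lceil2nT\rceil$. Since $\Sigma_{N(t)}\ge\min(N(t),k_0)-U_A$,
$$\sup_{\mathcal I}\Phi\le\max\Big(\sup_{t\in\mathcal I}(\lambda t-N(t)),\ \lambda\max\mathcal I-k_0\Big)+U_A .\tag{4}$$

Restrict $t$ to a finite grid containing the left endpoint of $\mathcal I$. Apply Lemma 9 to one server at a time, conditionally on the others, with an extra point $(0,x)$ in $\mathcal K$. This compares the expectations of $\max(x,\cdot)$ for every real $x$. Refining the grid gives
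$$\sup_{\mathcal I}(\lambda t-N(t))\le_{icx}\sup_{\mathcal I}\big(\lambda t-\gamma(\bar\ell(t))\big).$$
Here $\bar\ell$ is a sum of $J\sim\mathrm{Bin}(n,q)$ copies of $\ell$. We have used that independent copies of $\gamma$, run at nondecreasing clocks, add up in law to one copy run at the sum of the clocks.

On $[0,T]$ we have $\bar\ell(t)\le2nT$ and $Jt/q\le k_0$. So after this replacement, the maximum in (4) is at most
$$\sup_{\mathcal I}(\lambda-J/q)t+\sup_{t\le T}|Jt/q-\bar\ell(t)|+U_\gamma .$$
Apply Lemma 10 given $J$, and note that $\lambda-J/q=(K-\lambda g-\Delta)/q$ with $K=n-J\sim\mathrm{Bin}(n,g)$.

It remains to replace $K$ by $K_s$. For $0\le j\le n$,
$$\mathbb P(K=j)=\mathbb P(K_s=j)\,\frac{\mathbb P(\mathrm{Po}(\lambda q)=n-j)}{\mathbb P(\mathrm{Po}(\lambda)=n)} .$$
The numerator is at most $(\lambda q)^{-1/2}$. By Stirling's formula, the denominator is at least $e^{-1-\Delta^2/\lambda}/\sqrt n$. So the ratio is at most $3(1+B)e^{B^2}$. ∎

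**Lemma 12.** *There is $r\ge2$, depending only on $B$ and $\mathbb EA^2$, such that for $s\ge s_0$, $T=rs$ and all real $y$,*
$$\mathbb E(2U/T-y)^+\le C\,\mathbb E(\zeta_s-y)^+ .$$

*Proof.* Since $\zeta_s$ is centered, the case $y<0$ follows from the case $y=0$ with $C+1$ in place of $C$. So let $y\ge0$, and put $\zeta(u)=\xi_s(2\lambda su)/(2s)$. By Lemma 4 we may replace $\zeta_s$ by $\zeta(1)$. By convexity it suffices to treat $12\xi^*/T$, $6U_\gamma/T$ and $6U_A/T$ separately.

The first is at most $(24/r)\sup_{u\le c_1r}|\zeta(u)|$. Lemma 3, with $a=24c_1$ and horizon $c_1r$, handles it once $r$ is large.

For $\theta\ge0$ we have $\mathbb Ee^{\theta(1-A)}\le e^{\theta^2\mathbb EA^2/2}$ and $\mathbb Ee^{\theta(1-\gamma(1))}\le e^{\theta^2\beta}$. By Doob's inequality and $b\ge\frac34$, the other two variables have tails at most $e^{-y^2/(2v')}$, where $v'=216\,bn\,\mathbb EA^2/(rs)$.

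Next, $\mathbb E[S\wedge s;S\ge b]\ge\frac14-g\ge\frac18$. So the jump transform of $\zeta(1)$ satisfies
$$\lambda\,\mathbb E(S\wedge s-2sx)^+\ge\frac\lambda8\Big(1-\frac{2sx}b\Big)^+=\mu\Big(\frac b{2s}-x\Big)^+,\qquad\mu=\frac{\lambda s}{4b}\ge\frac1{4c_1}.$$
By Lemmas 1 and 2, $\mathbb E(\zeta(1)-y)^+\ge C^{-1}\sqrt v\,e^{-8y^2/v}$ with $v=\lambda b/(16s)$. Choose $r$ so large that $v'\le v/16$, and integrate the two Gaussian tail bounds. ∎

### 5.5. Proof of Theorem 1(b).

Let $f\in\mathcal F$, $s\ge s_0$ and $T=rs$.

*Long times.* Take $\mathcal I=[T/2,T]$. Considering the two signs of $D_s$ shows that
$$\Big(\sup_{\mathcal I}tD_s/q+U\Big)^+\le(2TD_s+4U)^+ .$$
Lemma 11, followed by Lemma 12 applied given $D_s$, yields
$$\mathbb Ef\Big(\sup_{[rs/2,\,rs]}\Phi\Big)\le C\,\mathbb Ef\big(2T(D_s+\zeta_s)\big)=C\,\mathbb Ef\big(2rX(s)\big).\tag{5}$$

*Short times.* Take $s\in[s_0,2s_0]$ and $\mathcal I=[0,T]$. Put $\bar D=D_s+\Delta$, which is centered. Then
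$$f\Big(\sup_{\mathcal I}tD_s/q+U\Big)\le f(U)+f(2T\bar D+U),$$
and by Jensen's inequality the first term on the right has the smaller mean. Let $Y=X(s/4)/(s/4)$. Lemmas 11 and 12, with the convex monotonicity in Lemma 4, give
$$\mathbb Ef\Big(\sup_{[0,T]}\Phi\Big)\le C\,\mathbb Ef\big(2T(Y+\Delta)\big).$$

We claim that $\mathbb E(Y+\Delta-y)^+\le C\,\mathbb E(2Y-y)^+$ for all $y\ge0$. For $y\ge2\Delta$ this holds pointwise. For $y<2\Delta$, the left side is at most $(\operatorname{Var}Y)^{1/2}\le\sqrt\lambda$. By (3), the jump transform of $Y$ is at least $\frac\lambda8(1-x)^+$. So Lemmas 1 and 2 give
$$\mathbb E(2Y-y)^+\ge2\,\mathbb E\big(\mathrm{Po}(\lambda/8)-\lambda/8-2\Delta\big)^+\ge C^{-1}\sqrt\lambda\,e^{-256B^2}.$$
This proves the claim, and hence
$$\mathbb Ef\Big(\sup_{[0,rs]}\Phi\Big)\le C\,\mathbb Ef\big(16rX(s/4)\big).\tag{6}$$

*Summation.* Fix $s\in[s_0,2s_0]$. Cover $[0,\infty)$ by $[0,rs]$ and the intervals $[2^{j-1}rs,2^jrs]$, $j\ge1$. Lemma 7, (5) and (6) give
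$$\mathbb Ef(\lambda W)\le C\sum_{j\ge-2}\mathbb Ef\big(16rX(2^js)\big).$$
Integrate against $ds/s$ over $[s_0,2s_0]$, and use $n\le c_1\lambda$. ∎

## 6. Scaling of moments, and proofs of Corollaries 2–4.

We use Bennett's inequality [3] in the following form. If $\xi$ is centered compound Poisson with jumps in $[0,h]$ and variance at most $v$, then for $y>0$,
$$\mathbb P(\xi>y)\le(1+hy/v)^{-y/(2h)}.\tag{7}$$
By Lemma 4, $X(t)/t$ has jumps at most one and variance at most $v_t=\frac{2\lambda}t\int_0^tG$.

*Proof of Corollary 2.* Put $j=2p/\epsilon\le\Delta/2$. For $y\ge\Delta$, (7) and Bernoulli's inequality give
$$\mathbb P\big(X(t)/t+\Delta>y\big)\le\Big(\frac{2jv_t}{y^2}\Big)^j\le\Big(\frac{t_y}t\Big)^{2p},\qquad t_y=\Big(\frac{8p\,m_\epsilon\lambda}{\epsilon y^2}\Big)^{1/\epsilon}.$$
Therefore
$$\Psi_p\le\int_\Delta^\infty py^{p-1}\int_0^\infty t^{p-1}\min\big(1,(t_y/t)^{2p}\big)\,dt\,dy=2\int_\Delta^\infty y^{p-1}t_y^p\,dy\le2(\Delta t_\Delta)^p .$$
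Theorem 1(b) gives the first claim.

In the Pareto case put $\epsilon=\alpha-1$. Then $m_\epsilon<\infty$ and $G(t)\ge c\min(1,t^{-\epsilon})$. Here and below $c>0$ depends only on $B$ and the law of $S$. Let $\tau=(p\lambda/\Delta^2)^{1/\epsilon}\ge B^{-2/\epsilon}$. For $t\le\tau$ we have $\lambda G(t)\ge\mu:=c\Delta^2/p\ge c$. Lemmas 1 and 2 give
$$\mathbb E\big(X(t)/t-\Delta\big)^+\ge\mathbb E(\mathrm{Po}(\mu)-\mu-2\Delta)^+\ge c^p\Delta .$$
Since $(x^+)^p\ge\Delta^{p-1}(x-\Delta)^+$, it follows that $\Psi_p\ge(c\Delta\tau)^p/p$. Apply Theorem 1(a). ∎

*Proof of Corollary 3.* The first claim follows from Corollary 2. For the second, $K_t=n+1$ implies $X(t)\ge t$. So $\mathbb EW<\infty$ forces $\int_0^\infty G^{n+1}<\infty$. Then $G(t)=O(t^{-1/(n+1)})$, and $\mathbb ES^{1+\epsilon}<\infty$ for every $\epsilon<1/(n+1)$. ∎

*Proof of Corollary 4.* Constants here may depend on $n$, $p$ and $S$. Note that $\lambda\ge1$. Write $\mu_p(t)=\mathbb E|\xi_t(t)|^p$ and $F(t)=\mathbb E(X(t)^+)^p$. Since $F(t)\le Ct^p$, Corollary 1 shows that $\mathbb EW^p<\infty$ if and only if $\int_1^\infty F(t)\,dt/t<\infty$.

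*Necessity.* Restricting to $K_t=k+1$ and using Jensen's inequality gives $t^pG(t)^{k+1}\le CF(t)$ for large $t$. On $\{K_t=k\}$ we have $X(t)=t\zeta_t-\lambda tG(t)$, and $t\zeta_t\ge_{cx}\xi_t(t)/2$ by Lemma 4. Lemma 3 gives $\mu_p(t)\le C\,\mathbb E(\xi_t(t)^+)^p$. Hence
$$G(t)^k\mu_p(t)\le CF(t)+Ct^pG(t)^{k+p}\le C'F(t)$$
for large $t$.

*Sufficiency.* Put $j=k+p+1$, $\delta=1/(2j)$ and $\tau=\delta t/2$. Let $K'$ be the number of overlaps with $[0,t]$ that are longer than $\delta t$. Let $t\zeta'$ be the centered sum of the other overlaps. These variables are independent, and $\mathbb EK'\le CG(\tau)$ by Lemma 4. Also $X(t)/t\le K'-k+\zeta'$. Splitting according to $K'<k$, $K'=k$ and $K'>k$,
$$F(t)\le t^p\,\mathbb E\big((\zeta'-1)^+\big)^p+CG(\tau)^k\,\mathbb E|t\zeta'|^p+Ct^pG(\tau)^{k+1}.$$

By (7), the first term is at most $Ct^pv_t^j$. Since $j>p$, Hardy's inequality gives
$$\int_0^\infty t^{p-1}v_t^j\,dt\le C\int_0^\infty t^{p-1}G(t)^j\,dt<\infty .$$

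The jump transform of $t\zeta'$ vanishes beyond $\delta t$. For $x\le\delta t$ it is at most
$$\lambda t\big(G(x)-G(\delta t)\big)+\lambda G(\delta t)(\delta t-x).$$
This is the transform of $\xi_{\delta t}(\lambda t)$ plus an independent $\delta t\,\mathrm{Po}(\lambda G(\delta t))$. Lemma 1, the bound $S\wedge2\tau\le2(S\wedge\tau)$ and Minkowski's inequality give $\mathbb E|t\zeta'|^p\le C(\mu_p(\tau)+t^pG(\tau))$. So all three terms are integrable against $dt/t$ on $[1,\infty)$. ∎

## 7. Conclusion.

In heavy traffic, every convex cost of delay in the $M/GI/n$ queue is determined up to constants by the one-dimensional laws of the cumulative infinite-server occupancy. The same formula covers light and heavy tails, few and many servers, and integer load.

Three limitations remain. First, the upper constant grows with $B$, so the estimate is not uniform over loads at which the probability of delay vanishes. Second, the lower bound requires Poisson arrivals, and some restriction is necessary because the $D/D/n$ queue has no waiting. Third, when the mean delay is infinite, the theorem detects this but gives no further information about the distribution. It would also be valuable to reduce the constants to a size of practical use.

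## 8. Appendix.

### 8.1. Proof of Lemma 1.

Center both variables, and let $\xi^\varepsilon$ be centered compound Poisson with Lévy measure $(1-\varepsilon)\nu+\varepsilon\nu'$. For smooth convex $\phi$ with bounded first and second derivatives, Taylor's formula gives
$$\frac d{d\varepsilon}\mathbb E\phi(\xi^\varepsilon)=\int_0^\infty\mathbb E\phi''(\xi^\varepsilon+x)\,\big(\pi'(x)-\pi(x)\big)\,dx\ge0 .$$
Such functions determine the convex order. ∎

### 8.2. Proof of Lemma 2.

The power series of $\Lambda$ has nonnegative coefficients and begins with $v\theta^2/2$. Hence, for $\theta\ge0$ and $a\ge1$,
$$\Lambda(a\theta)\ge a^2\Lambda(\theta),\qquad\Lambda(\theta)\ge v\theta^2/2,\qquad\Lambda(\theta)\le\theta\Lambda'(\theta)/2 .$$
The first two give $I(ay)\le a^2I(y)$ and $I(y)\le y^2/(2v)$.

Put $w=\sqrt{v/\kappa}\ge\max(h,\sqrt v)$ and $z=2y+10w$. Choose $\theta$ with $\Lambda'(\theta)=z$, so that $I(z)\ge\theta z/2$. Under the law tilted by $e^{\theta\xi}$, the variable $\xi$ has mean $z$ and variance $\Lambda''(\theta)\le v+hz\le0.11z^2$. By Chebyshev's inequality, it lies in $[z/2,3z/2]$ with tilted probability at least $\frac12$. Therefore
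$$\mathbb P(\xi\ge y+5w)\ge\tfrac12e^{\Lambda(\theta)-3\theta z/2}\ge\tfrac12e^{-2I(z)} .$$
By convexity, $I(z)\le\frac12I(4y)+\frac12I(20w)\le8I(y)+100/\kappa$. Multiplying the probability bound by $5w$ proves the lemma. ∎

### 8.3. Proof of Lemma 3.

We separate large and small jumps, in the manner of Hoffmann-Jørgensen [12]. Add mass at zero if necessary, and write the Lévy measure as $\nu_1+\nu_2$, where $\nu_1$ is a probability measure on $[h,\infty)$ and $\nu_2$ is carried by $[0,h]$. Let $\zeta=\zeta^{(1)}+\zeta^{(2)}$ be the corresponding decomposition. By convexity, it suffices to prove the bound for each part, with $2a$ in place of $a$.

*Large jumps.* Let $J_1,J_2,\dots$ be i.i.d. with law $\nu_1$ and mean $m$. Let $\Gamma(u)=\zeta^{(1)}(u)+mu$. Then $\sup_{u\le r}|\zeta^{(1)}(u)|\le\max(\Gamma(r),mr)$. By Jensen's inequality, it suffices to bound $2\,\mathbb E(2a\Gamma(r)/r-y)^+$.

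Since $r\ge4a$, Lemma 1 gives $2a\Gamma(r)/r\le_{cx}\Gamma(4a)/2$. Let $\Pi=\mathrm{Po}(4a)$ and $\Pi'=\lceil\Pi/2\rceil$. Then
$$\tfrac12\Gamma(4a)\le_{st}\tfrac12\sum_{i\le2\Pi'}J_i\le_{cx}\sum_{i\le\Pi'}J_i\le_{cx}\sum_{i\le\Pi'+1}J_i-m .$$
Because $(4a)^{2k}k!/(2k-3)!$ is bounded in $k\ge2$, we have $\mathbb P(\Pi'+1=k)\le C(a)\,\mathbb P(\mathrm{Po}(1)=k)$ for all $k$. So the quantity to be bounded is at most
$$2C(a)\,\mathbb E(\zeta^{(1)}(1)-y)^+\le2C(a)\,\mathbb E(\zeta(1)-y)^+ .$$

*Small jumps.* We may assume $h>0$. Let $\xi$ be centered compound Poisson with Lévy measure $\nu_2+\delta_h$, and let $v,\Lambda,I$ be as in Lemma 2. Then $v\ge h^2$, and $\xi\le_{cx}\zeta(1)$ by Lemma 1.

For $\theta\ge0$ we have $\log\mathbb Ee^{\pm\theta\zeta^{(2)}(1)}\le\Lambda(\theta)$. By Doob's inequality and Lemma 2,
$$\mathbb P\Big(\frac{2a}r\sup_{u\le r}|\zeta^{(2)}(u)|>z\Big)\le2e^{-rI(z/(2a))}\le2e^{-17I(z)} .$$
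Also $\Lambda(1/\sqrt v)\le1$, so $I(z)\ge z/\sqrt v-1$. Integrating over $z\ge y$ gives the bound $2e\sqrt v\,e^{-16I(y)}$. By Lemma 2 with $\kappa=1$, this is at most an absolute constant times $\mathbb E(\xi-y)^+\le\mathbb E(\zeta(1)-y)^+$. ∎
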